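# A solvable model of the anomalous dielectric after-effect in ferroelectric KH₂PO₄

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near 7.5 K a large bias step lowers the permittivity ε′ of KH₂PO₄, which then relaxes upwards. This behavior is derived here from a model obeying detailed balance, in which elastically bound domain-wall segments meet two-state defects ("gates") that block them in one state only. For every statistically homogeneous arrangement of gates, at any density, a bias step is proved to lower ε′ by an amount that grows with the step and is eventually recovered. The time dependence is obtained in closed form for dilute gates, and at any density when thermal wall motion is neglected. The recovery is slower than the gates' own dipolar relaxation, by a factor 2 for symmetric wells. Adding ordinary pinning traps gives all four observed types of relaxation curve and the observed scaling between samples. The formula previously proposed for the effect, and a broad class of dipole-gap mechanisms, are shown to be unable to account for it. Two tests without adjustable parameters are proposed.

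## I. Introduction

The usual response of a disordered dielectric to a change of bias is a prompt rise of ε′, followed by a decline as log t. Ferroelectric KH₂PO₄ (KDP) shows this "normal after-effect", but Gilchrist [1] found that it also shows the reverse. After a large step ΔE near 7.5 K, ε′ drops and then rises along a stretched exponential. Within the range 6–2000 s, the slope s′ = dε′/d ln t is positive only at late times at 6.0 K, throughout at 7.5 K, and only at early times at 9.0 K.

Gilchrist linked this "anomalous after-effect" to a weak-field dispersion reported by Kuramoto, Motegi and Nakamura (KMN-C) [2]. Their strengths are correlated, and the after-effect is somewhat slower than the extrapolated Arrhenius law of KMN-C. The amplitude grows linearly with ΔE above a threshold. Different pure samples fall on one line when scaled by the parameters of the *normal* effect. He suggested that flips of the KMN dipoles drive a system of microdomains further from equilibrium, and left the construction of a model open.

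I know of no later solution. The dipole-gap theory of glasses [3,4] and the theory of progressive wall pinning [5] describe downward relaxation. A small drop during a first bias sweep in glasses below 20 mK is ascribed to resonant tunneling pairs [6]. Switchable defects have been used to explain weak-field dispersion in Rochelle salt [7]. Upward aging has been seen in deuterated KDP, but after rapid cooling [8].

The present article solves a model in which the upward relaxation is a return *towards* equilibrium. The step presses walls against obstacles, where they cannot follow the measuring field, and defect flips release them.

The ingredients have precedents: a wall among random obstacles [9], kinks held up by point defects [10], breakaway from pinning centers [11], and stochastic gating [12]. What is new is their use to obtain this after-effect, and the exact results below. Section III establishes the sign of the effect, Secs. IV and V its time dependence, and Sec. VI compares it with other mechanisms and with the data. No new measurements are reported, and all experimental figures come from Ref. 1.

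## II. Model and notation

There are N independent wall segments per unit volume. Each has a displacement u and an energy κu²/2 − μEu. Unobstructed, they contribute χ₀ = Nμ²/(ε₀κ) to the permittivity. The natural units of length and field are

$$\ell=(kT/\kappa)^{1/2},\qquad E_T=\kappa\ell/\mu .$$

With u measured in units of ℓ and x = E/E_T, the equilibrium density of u is φ(u − x). Here φ is the unit Gaussian, and Φ will denote its cumulative distribution. The reduced bias step is δ = ΔE/E_T.

Gates lie at fixed points along the path of each wall. A closed gate reflects the wall and an open one has no effect. Each gate opens at a thermally activated rate γ and closes at a rate γ_c, independently of the wall and of other gates. Its probability of being closed and its own relaxation time are

$$b=\frac{\gamma_c}{\gamma+\gamma_c},\qquad \tau_K=\frac1{\gamma+\gamma_c}.\tag{1}$$

The rates are positive and may differ between gates. The dynamics obeys detailed balance, and in equilibrium the wall position is independent of the gate states.

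Three assumptions complete the model.

1. The gate positions and rates are statistically invariant under translation, with finitely many gates in any finite interval. Arbitrary correlations are allowed unless stated otherwise.
2. The wall equilibrates instantly within its *cell*, the interval between the nearest closed gates on either side.
3. A gate may carry its own dipole moment ±p₀, but the effect of the bias on its rates is neglected. For p₀ = 1 D, ΔE = 2.25 MV/m and T = 7.5 K, p₀ΔE/kT is 0.07.

The moment p₀ then adds a bias-independent Debye term with time constant τ_K. The contribution of the walls is written ε_w.

The mean number of closed gates per unit length is n, and ν = nℓ. Angular brackets denote an average over the rates of closed gates, and

$$R(t)=\langle e^{-\gamma t}\rangle .$$

## III. Results, generalities

In this section the gate density is arbitrary, and the measuring frequency ω is much higher than all gate rates.

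### A. Weak ac field, steady bias

A wall in the cell (y₁, y₂) has a normalized density ρ(u) ∝ φ(u − x). Let m be its mean and v its variance. Differentiation shows that dm/dx = v and that dv/dx is the third central moment. The permittivity ε′_w is therefore χ₀ times the average of v.

Integrating ρ′ = (x − u)ρ against 1 and against u − m gives

$$x-m=\rho(y_2)-\rho(y_1),\qquad 1-v=(y_2-m)\rho(y_2)+(m-y_1)\rho(y_1).\tag{2}$$

In particular 0 < v < 1. The property needed below is the following.

*The variance v decreases strictly as x moves away from the midpoint of the cell.*

Take x to the right of the midpoint, which includes every x when y₁ = −∞. Then ρ(y₂) > ρ(y₁), so x > m by Eq. (2). The mean also lies to the right of the midpoint, because it increases with x. Hence d = y₂ − m is less than m − y₁.

Put D(w) = ρ(m + w) − ρ(m − w). For 0 < w < d both points lie in the cell, and the ratio of the two densities is e^{2(x−m)w} > 1, so D > 0. For w > d the first density vanishes, so D ≤ 0. By the definition of m, ∫₀^∞ wD dw = 0. Therefore

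$$\frac{dv}{dx}=\int_0^\infty w^3D\,dw=\int_0^\infty w\,(w^2-d^2)\,D\,dw<0 .\tag{3}$$

The other side follows by reflection. Inequality (3) belongs to the Griffiths–Hurst–Sherman family [13], and its half-line case is due to Sampford [14].

A change of x is equivalent to a translation of the gates, so *the equilibrium permittivity is independent of the bias*. This is the statistical tilt symmetry of Ref. 15. It corresponds to the observed agreement, within 0.1%, of field-cooled and zero-field-cooled powders.

### B. Effects of bias switches

*Let a sample in equilibrium receive a step δ ≠ 0 at t = 0. Then*

$$\epsilon'_w(0^+)=\chi_0V(\delta),\qquad \epsilon'_w(t<0)=\epsilon'_w(\infty)=\chi_0V(0),\tag{4}$$

*where V is even and decreases strictly to zero as |δ| increases.*

Every step thus produces a prompt drop and an equal total rise. Their size increases with |ΔE| towards the whole of the wall permittivity.

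To prove this, let the initial bias be x = 0. The initial wall position Z is a unit Gaussian variable, independent of the gates. By translation invariance, the length L of its cell is independent of Z, and given L the wall is uniformly placed within the cell. The midpoint of the occupied cell therefore has the density

$$k_L(w)=\frac{\Phi(w+L/2)-\Phi(w-L/2)}{L},$$

which is even and strictly decreasing in |w|.

The step leaves the wall in the same cell. Let v_L(w) be the variance when x lies at w from the midpoint. Then V is the average over L of

$$V_L(\delta)=\int k_L(\delta-w)\,v_L(w)\,dw .$$

This is even, and Wintner's argument for symmetric unimodal functions [16] applies. Since v′_L is odd, and negative for w > 0 by Eq. (3),

$$V_L'(\delta)=\int_0^\infty v_L'(w)\,[k_L(\delta-w)-k_L(\delta+w)]\,dw<0\qquad(\delta>0).\tag{5}$$

As |w| → ∞ the wall concentrates at one end of the cell, so v_L → 0. Because v_L < 1, dominated convergence gives V → 0.

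It remains to show that equilibrium is regained. Fix a history of the gates, and let r(u) be the wall density divided by φ_δ(u) = φ(u − δ). Closing a gate leaves r unchanged. Opening one replaces r by its φ_δ-weighted mean over the merged cell. Such averaging cannot increase ∫|r − 1|φ_δ du. Nor can it increase ∫r²φ_δ du, which is initially at most e^{δ²}.

Choose a finite interval, and let η be the weight of φ_δ outside it. With probability one there comes a moment when all its gates are open, so that r is constant on it. By the Schwarz inequality, the probability that the wall is outside is at most e^{δ²/2}η^{1/2}. From that moment on,

$$\int|r-1|\,\varphi_\delta\,du\le 2\left(\eta+e^{\delta^2/2}\eta^{1/2}\right).$$

Since η is arbitrary and v is bounded, ε′_w tends to its equilibrium value. By Sec. III A this is χ₀V(0).

## IV. Permittivity changes following a bias step

The defects are now placed independently, and results are given to first order in their density. For gates this requires ν(1 + |δ|) ≪ 1. At this order the effect of one defect is integrated over its position. The restriction ω ≫ γ is no longer needed.

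### A. Gates alone

Let one gate lie at y, and put z = x − y. When it is closed, the mean wall positions on its right and left are

$$m_+=x+\frac{\varphi(z)}{\Phi(z)},\qquad m_-=x-\frac{\varphi(z)}{\Phi(-z)} .$$

Their difference is

$$q(z)=\frac{\varphi(z)}{\Phi(z)\Phi(-z)} .\tag{6}$$

Let bP be the probability that the gate is closed with the wall on its right. This probability is lost at the rate γ. It is fed at the rate γ_c(1 − b)Φ(z) = γbΦ(z), because the wall is in equilibrium while the gate is open. The equation of motion and the mean displacement are therefore

$$\dot P=-\gamma\,[P-\Phi(z)],\qquad \bar u=x+b\,[P-\Phi(z)]\,q(z).\tag{7}$$

Let the bias x(t) be any sequence of steps. The solution is

$$P(t)=\int_0^\infty\gamma e^{-\gamma t'}\,\Phi\big(x(t-t')-y\big)\,dt' .$$

Now add a small field ξe^{iωt}. Between steps, the part of P at frequency ω is φ(z)ξe^{iωt}γ/(γ + iω). The part of ū at that frequency is ξe^{iωt} multiplied by

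$$1-b\,\varphi(z)q(z)\,\frac{i\omega}{\gamma+i\omega}+b\,[P-\Phi(z)]\,q'(z).$$

To integrate over y, define

$$Q(\delta)=\int\varphi(z-\delta)\,q(z)\,dz,\qquad Q_0=Q(0),\qquad a(\delta)=Q(\delta)-Q_0 .\tag{8}$$

Integration by parts gives ∫[Φ(z − δ) − Φ(z)]q′(z)dz = −a(δ). The complete first-order response is then

$$\boxed{\frac{\epsilon_w(\omega,t)}{\chi_0}=1-\nu Q_0\left\langle\frac{i\omega}{\gamma+i\omega}\right\rangle-\nu\int_0^\infty\!\left\langle\gamma e^{-\gamma t'}\right\rangle a\big(x(t)-x(t-t')\big)\,dt'}\tag{9}$$

The second term is a weak-field dispersion, of strength χ₀νQ₀. Together with the Debye term of the gates' own moments, it represents KMN-C. The constant is Q₀ = ∫φq dz ≈ 1.81.

The third term is the after-effect. For a single step it gives

$$\epsilon'(t)=\epsilon'(t<0)-C\,R(t),\qquad C=\chi_0\,\nu\,a(\Delta E/E_T).\tag{10}$$

The form of a follows from Sec. III A. The derivative q′ = v₊ − v₋ is the difference of the variances on the two sides of the gate. By Eq. (3) it increases strictly, so the even function q is strictly convex. Hence a is even, strictly convex, and positive for δ ≠ 0. It is quadratic at small δ.

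For z > 0 one has m₊ > x and m₋ < y, and both gaps close as z → ∞. Thus q(z) − |z| is positive, bounded and vanishes at infinity. It follows that

$$a(\delta)>|\delta|-Q_0,\qquad a(\delta)-\big(|\delta|-Q_0\big)\to0\quad\text{as }|\delta|\to\infty .\tag{11}$$

Equations (10) and (11) have four consequences.

* The relaxation is upward at all times.
* Its amplitude becomes linear in |ΔE| beyond a rounded threshold Q₀E_T.
* Its amplitude is independent of ω, and its time dependence is independent of both ω and ΔE.
* Each gate contributes the time constant

$$\tau=\frac1\gamma=\frac{\tau_K}{1-b}>\tau_K .\tag{12}$$

For a symmetric double well τ = 2τ_K, so the activation energies coincide. The factor arises because flips in both directions relax the gate's own polarization, whereas only openings release a wall.

A stretched exponential with exponent α ≤ 1 is a positive mixture of exponentials [17], and so is an admissible R(t). The value of α is an input.

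### B. Gates and traps

The normal effect can be included by a simple version of breakaway pinning [11]. Let there be g dB traps per unit length with activation energy in dB, where g is constant over a wide range.

A trap can hold the wall only while the force on it is less than F. Within that range it captures the wall at the rate γ_B ∝ e^{−B/kT}, and the binding is deep enough for thermal escape to be neglected. Outside the range it lets go at once. A captured wall does not respond to the ac field.

The range has length 2F/κ, and the step displaces it by μΔE/κ. Take ΔE > 0 and put ΔE₀ = 2F/μ. Traps in a length (μ/κ) min(ΔE, ΔE₀) release their walls, and an equal length of empty traps enters the range. The excess permittivity is

$$\chi_0\,\frac{\mu}{\kappa}\,\min(\Delta E,\Delta E_0)\;g\!\int e^{-\gamma_Bt}\,dB .$$

The derivative of the integral with respect to ln t is −kT(e^{−γ_min t} − e^{−γ_max t}). This equals −kT when t is well inside the range of trap times. Adding Eq. (10),

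$$s'(t)=-s_0\min\!\Big(\frac{\Delta E}{\Delta E_0},1\Big)+C\,\psi(t),\tag{13}$$

where

$$s_0=\chi_0\,gkT\,\frac{\mu\,\Delta E_0}{\kappa},\qquad \psi(t)=-t\,\frac{dR}{dt}.$$

Traps dominate for small steps, since their term is linear and C is quadratic. For large steps the trap term has saturated while C continues to grow.

If R = exp[−(t/τ)^α], then ψ = αYe^{−Y} with Y = (t/τ)^α. This has a single maximum α/e and vanishes at both ends. For ΔE > ΔE₀, therefore, s′ is positive on exactly one interval t₁ < t < t₂ if αC/e > s₀, and nowhere otherwise.

Warming moves this interval to shorter times. A fixed observation window shorter than the interval shows, in turn, a fall, a fall followed by a rise, a rise, a rise followed by a fall, and again a fall. These are the four types of curve in Fig. 1 of Ref. 1, in the observed order.

### C. Particle size and impurity effects

By Eqs. (11) and (13), the slope of s′ against ΔE is −χ₀(μ/κ)gkT for small steps and χ₀(μ/κ)nψ for large ones. The magnitude of their ratio is

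$$\sigma=\frac{n\,\psi(t)}{g\,kT}.\tag{14}$$

All the wall parameters have cancelled. This remains true for any distribution of μ, κ, F and local field strength that is independent of the defects, since both slopes then contain the same average.

The ratio σ is the dimensionless slope measured in Ref. 1, where the initial slope is written −s′₀/ΔE′₀. Equation (14) explains why plotting the anomalous amplitude in units of s′₀ against ΔE/ΔE′₀ gives different samples a common slope. Grinding may alter the walls and the penetration of the field, but the slope changes only if n/g does. Impurities that remove gates weaken the anomalous effect and KMN-C together.

## V. Large bias steps

When δ ≫ 1 the thermal motion of the wall may be neglected. The problem can then be solved for independently placed gates of any density, with ω ≫ γ.

The wall must travel a distance μΔE/κ. While pressed against a gate it does not respond to the ac field, and on arrival it responds fully. Its arrival time at a gate depends only on earlier gates, so it finds each gate closed with the equilibrium probability b, independently of the others. The number of stops is consequently a Poisson variable of mean

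$$\Lambda=n\mu\,\Delta E/\kappa=\nu\delta .$$

Each stop lasts an independent exponential time. If Θ is their sum,

$$\epsilon'_w(t)=\chi_0\,\mathrm{Prob}(\Theta\le t),\qquad \lambda\!\int_0^\infty\! e^{-\lambda t}\,\epsilon'_w(t)\,dt=\chi_0\exp\!\left[-\Lambda\left\langle\frac{\lambda}{\gamma+\lambda}\right\rangle\right].\tag{15}$$

The second expression follows by summing ⟨γ/(γ + λ)⟩^j over the Poisson distribution of the number j of stops.

The relaxation is again upward at all times. Its amplitude, and the mean delay of the walls that were stopped, are

$$C=\chi_0\,(1-e^{-\Lambda}),\qquad \frac{\Lambda\,\langle\gamma^{-1}\rangle}{1-e^{-\Lambda}} .\tag{16}$$

For Λ ≪ 1 this agrees with Eq. (10) at large δ. At larger Λ the amplitude levels off, a tendency noted in Ref. 1. The model predicts that the recovery slows as this happens, by a factor 1.6 in the mean at Λ = 1.

## VI. Discussion

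### A. Other mechanisms

The expression sketched in Ref. 1 is, apart from a constant,

$$\epsilon'(t)=C_1e^{-t/\tau}t^{-p}+\frac{C_2}{\tau}\int_0^te^{-w/\tau}w^{-p}\,dw ,$$

with positive C₁ and C₂, and 0 < p < 1. Its slope is

$$s'=e^{-t/\tau}\,t^{-p}\left[(C_2-C_1)\,t/\tau-pC_1\right].\tag{17}$$

This changes sign at most once, from negative to positive. No choice of constants gives the rise followed by a fall that was observed at 9.0 K.

A more general mechanism can also be excluded. Consider dilute slow two-state defects, each coupled with any strength to fast surroundings of any kind. Write the free-energy difference between its states as F₋ − F₊ = W + h(E). The difference of total dipole moment is then h′, and the difference of polarizability is h″.

Suppose, as is usual in dipole-gap arguments [3], that the asymmetry W has a flat density N_s, independent of h. Suppose also that no bias is special, so that h′(E) is a smooth stationary random function. Write its correlation function as

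$$K(E_2-E_1)=\overline{h'(E_1)\,h'(E_2)} .$$

*Starting from equilibrium, such defects cannot produce a net upward relaxation.*

The equilibrium occupation of the state + is f(W + h), with f(G) = (1 + e^{−G/kT})⁻¹. For any h₁ and h₂,

$$\int[f(W+h_2)-f(W+h_1)]\,dW=h_2-h_1 .$$

After a step from E₁ to E₂ the total retarded change is therefore

$$\begin{aligned}\epsilon'(\infty)-\epsilon'(0^+)&=\frac{N_s}{\epsilon_0}\,\overline{[h(E_2)-h(E_1)]\,h''(E_2)}=\frac{N_s}{\epsilon_0}\int_{E_1}^{E_2}K'(E_2-E)\,dE\\[2pt]&=\frac{N_s}{\epsilon_0}\,[K(\Delta E)-K(0)]=-\frac{N_s}{2\epsilon_0}\,\overline{[h'(E_2)-h'(E_1)]^2}\;\le\;0 .\end{aligned}\tag{18}$$

Gates escape this conclusion because the asymmetry and the moment are not independent. The position of a gate fixes both, and the moment difference q(z) is smallest exactly where the two sides are degenerate.

### B. Comparison with the measurements

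Table I collects the points of agreement.

**Table I.** Observations of Ref. 1 and the corresponding results.

| Observation | Model |
|---|---|
| Cooling field and sign of step irrelevant in powders | Sec. III |
| Prompt drop, restored on annealing | Eq. (4) |
| Threshold, linear growth, tendency to level off | Eqs. (11), (16) |
| Peak position independent of step and frequency | Eq. (10) |
| Time constant near that of KMN-C, but longer | Eq. (12) |
| Normal slope linear in step, then saturated and roughly ∝ T | Eq. (13) |
| Four types of relaxation curve | Sec. IV B |
| Scaling between samples, correlation with KMN-C | Eq. (14) |

A rough numerical check can be made with typical powder values. At 7.5 K, σ = 0.32, α = 0.45 and ΔE′₀ ≈ 105 kV/m. For ΔE = 2.25 MV/m the positive term in s′ therefore peaks at σ(ΔE/ΔE′₀ − 1) ≈ 6.5 times the negative one. The condition Ye^{1−Y} > 1/6.5 gives 0.060 < Y < 4.3, or 0.002τ < t < 26τ.

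The weak-field Arrhenius law for the powder (880 GHz, 21.16 meV) gives 2τ_K = 2×10⁵ s, 60 s and 0.26 s at 6.0, 7.5 and 9.0 K. Holding α and the peak ratio fixed, ε′ should rise after about 400 s at 6.0 K, between 0.1 and 1600 s at 7.5 K, and until about 7 s at 9.0 K. This is the observed pattern, although the two upper limits come out early.

With s′₀ ≈ 0.0015 (the value at 25 K scaled in proportion to T), the same figures give C ≈ 0.06. If the threshold Q₀E_T is comparable to ΔE′₀, the wall part of the weak-field dispersion is about 0.003. The measured loss peak of 0.028 requires a total strength of at least 0.056. Most of KMN-C must then come from the gates' own moments, which is why τ_K is the proper time for comparison.

The model falls short in four respects.

* It has no after-effect in ε″, because the walls are instantaneous. A weaker one is observed.
* Its ΔE₀ is constant, whereas the measured value varies with temperature and frequency.
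* The traps are too crude for annealing experiments. Equation (14) gives n/g ≈ 1.2 meV, while an anneal from 6 to 9 K sweeps about 8 meV of trap barriers. The net change should then reverse sign near 8ΔE′₀, and it does so near 2ΔE′₀.
* The part of the drop that survives to 40 K requires additional gates with higher barriers, which must be postulated.

### C. Possible origin of the gates, and two tests

Gilchrist attributed KMN-C to the reversal of one H-bond at a pinned jog on a domain-wall step. Such a site would act as a gate if one orientation of the bond blocked the glide of the step and the other allowed it. This identification is a conjecture, and nothing above depends on it.

The first test uses a bias pulse of duration t_w. By Eq. (9), at a time t after the bias returns to its original value, the gates lower ε′ by

$$C\,[R(t)-R(t+t_w)] .\tag{19}$$

Both C and R are known from the single-step experiment. For t_w ≪ τ, as at 5 K, *the drop due to the gates should vanish at once when the bias is restored*. If it persists, impenetrable gates are ruled out.

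Prolonged rapid switching, with equal times at two biases, should instead leave a drop C/2 at both. This is compatible with the lowered value noted after repeated switching in Ref. 1.

The second test uses the total polarization 𝒫 that flows as the gates relax. By Eq. (7), the wall part is

$$N\mu\ell\,\nu\int[\Phi(z)-\Phi(z-\delta)]\,q(z)\,dz .$$

Its derivative with respect to δ is NμℓνQ(δ). Adding the gates' own moments gives

$$\frac1{\epsilon_0}\frac{d\mathcal P}{d\,\Delta E}=\Delta\epsilon_K+C(\Delta E),\tag{20}$$

where Δε_K is the total strength of KMN-C at the same temperature. The released charge should therefore grow faster than the step, by an amount fixed by the ac data. Independent dipoles of about 1 D would give a linear law at these fields.

## VII. Conclusions

The anomalous after-effect, previously explained only in outline, follows from a model of bound walls and two-state gates that obeys detailed balance. The prompt drop and its complete recovery have been proved at any gate density and for any homogeneous gate statistics. The time dependence has been found for dilute gates under any sequence of bias steps, and for large steps at any density.

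The model accounts for the threshold, the linear growth and the link with KMN-C. With traps added, it also accounts for the four types of curve and the scaling between samples. It does not describe the loss, and its treatment of the normal effect is schematic. Whether gates are the mechanism in real KDP remains an experimental question, which the pulse test of Eq. (19) addresses most directly.

## References

1. J. Gilchrist, "Anomalous dielectric after-effect in ferroelectric KH₂PO₄", arXiv:cond-mat/9911475.
2. Motegi, Kuramoto and Nakamura, J. Phys. Soc. Jpn. (1983, 1984), as cited in Ref. 1.
3. A. L. Burin, J. Low Temp. Phys. **100**, 309 (1995); H. M. Carruzzo, E. R. Grannan and C. C. Yu, Phys. Rev. B **50**, 6685 (1994).
4. S. Ludwig, P. Nalbach, D. Rosenberg and D. Osheroff, arXiv:cond-mat/0212164; M. Schechter, P. Nalbach and A. L. Burin, arXiv:1802.07283.
5. P. Mokrý *et al.*, arXiv:0810.0369.
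6. "Memory effects in amorphous solids below 20 mK", arXiv:cond-mat/0301180; "Memory-effect in glasses at low temperatures", arXiv:cond-mat/0301003.
7. A. P. Moina, arXiv:1307.3267.
8. G. A. Fields *et al.*, J. Appl. Phys. **125**, 194102 (2019).
9. L. Néel, Cah. Phys. **12**, 1 (1942).
10. P. Schiller, Phys. Status Solidi **5**, 391 (1964); A. Seeger, J. Phys. Colloq. **42**, C5-201 (1981).
11. A. Granato and K. Lücke, J. Appl. Phys. **27**, 583 (1956).
12. A. Szabo, D. Shoup, S. H. Northrup and J. A. McCammon, J. Chem. Phys. **77**, 4484 (1982); P. C. Bressloff, arXiv:2601.13414.
13. R. S. Ellis, J. L. Monroe and C. M. Newman, Commun. Math. Phys. **46**, 167 (1976).
14. M. R. Sampford, Ann. Math. Stat. **24**, 130 (1953).
15. U. Schulz, J. Villain, E. Brézin and H. Orland, J. Stat. Phys. **51**, 1 (1988).
16. A. Wintner, *Asymptotic Distributions and Infinite Convolutions* (Edwards Brothers, Ann Arbor, 1938).
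17. H. Pollard, Bull. Am. Math. Soc. **52**, 908 (1946).
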